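\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\result}[2]{\begin{center}\framebox{\parbox[t]{0.9\hsize}{{\bf Result #1.} #2}}\end{center}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\begin{frontmatter}

\title{Quantization as a consequence of robustness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The discrete values of angular momentum and Born's rule are derived from logical inference applied to robust experiments whose possible outcomes are not specified in advance. Robustness is required only in an arbitrarily small range of settings, and no periodicity, single-valuedness or boundary condition is imposed. If the settings form a compact semisimple group, robust descriptions exist only for integral charges, and the most robust ones are the Born probabilities of rank-one measurements. Rotations yield the Stern-Gerlach and singlet statistics of every spin. Translations in a magnetic field yield the Landau levels.
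\end{abstract}

\end{frontmatter}

\section{Introduction}

Quantum theory owes its name to the fact that some classically continuous quantities take discrete values. Wave mechanics explains this by global requirements: the wave function must be single-valued, regular and normalizable. A derivation that starts from observed frequencies has no obvious reason to impose these. Indeed, the equations for a probability density and an action function~\cite{MADE27} are not equivalent to the Schr\"odinger equation unless a quantization condition is added by hand~\cite{TAKA52,WALL94}.

De Raedt, Katsnelson and Michielsen~\cite{DKM14} proposed to regard quantum theory as logical inference~\cite{COX61,JAYN03} about experiments whose frequencies are robust against small changes of the conditions. Robustness leads to the Fisher information. By minimizing it they obtained the statistics of the Stern-Gerlach (SG) and Einstein-Podolsky-Rosen-Bohm (EPRB) experiments. By combining it with the requirement that classical mechanics hold on average, they obtained the Schr\"odinger equation. The Pauli and Klein-Gordon equations followed~\cite{PAULI15,KG16}, and Ref.~\cite{REV16} gives a review.

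In this work discreteness enters through the assumptions. The SG and EPRB detectors have two outcomes from the start, and the integer that labels the solutions comes from periodicity in the angle. Spin enters the Pauli equation as a two-valued label. Energy levels come from boundary conditions on a single-valued wave function.

The restriction to two outcomes is essential to the original argument. Consider three outcomes with probabilities
\begin{equation}
\delta\cos^2(\theta/2),\qquad \delta\sin^2(\theta/2),\qquad 1-\delta,\qquad\quad 0<\delta<1 .
\label{three}
\end{equation}
They depend on $\cos\theta$ only, and their Fisher information has the constant value $\delta$. This can be made arbitrarily small, so there is no nontrivial minimum.

In the present paper the outcomes are left unspecified. We use the two ingredients of Ref.~\cite{DKM14}, the Fisher information and the averaged Hamilton-Jacobi equation (HJE), on an arbitrarily small open set of settings. We prove the following.
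\begin{enumerate}[(i)]
\item If the settings form a compact semisimple group, robust descriptions exist only for quantized values of the classical charges. Nearly robust descriptions have nearly quantized values.
\item The most robust descriptions obey Born's rule. The Hilbert space, its dimension and the completeness relation of the measurement are all derived. For $SU(n)$ one obtains all pure states and all finite measurements in dimension $n$.
\item A robust SG magnet, a priori able to record any real number, records only the values $-j\hbar,\ldots,j\hbar$, with $2j$ an integer. If the averages are the classical ones, the SG and EPRB probabilities are those of spin $j$. The results of Ref.~\cite{DKM14} are the lowest nontrivial case.
\item For a charged particle in a uniform magnetic field, robust descriptions exist only at the Landau energies.
\end{enumerate}
The mechanism is the same throughout. The probabilities must sum to one for a continuum of settings, and this bounds all their derivatives. In differential geometry the same mechanism underlies theorems of Wallach~\cite{WALL70} and Bryant~\cite{BRYA85,BRYA94}, to which we return in Section~\ref{HIST}.

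Section~\ref{GEN} defines robust descriptions and derives (i). Section~\ref{BORN} derives (ii). Sections~\ref{SG} and~\ref{EPRB} treat the SG and EPRB experiments, and Section~\ref{LAND} the particle in a magnetic field and the relation to earlier work. Section~\ref{CONC} states the conclusions and their limits.

\section{Robust experiments with arbitrary outcomes}\label{GEN}

\subsection{Experiment}

A source sends a signal to a fixed apparatus, which records one outcome per signal. We assume the following.
\begin{enumerate}[a.]
\item The setting of the source is an element $g$ of a compact, connected, simply connected Lie group $G$. Only settings in a connected open set $U\subset G$, called a patch, are used. The patch may be as small as we like.
\item The outcome $\omega$ belongs to a set $\Omega$ with a $\sigma$-finite reference measure $\nu$. This set may be finite, countable or continuous.
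\end{enumerate}
The main example is a source that can be rotated. A small patch of the rotation group is also a patch of $SU(2)$, so the use of the simply connected group says nothing about the experiment.

We equip the Lie algebra $\mathfrak g$ with an invariant inner product, and let $X\in\mathfrak g$ act on functions by $(Xf)(g)=\frac{d}{dt}f(ge^{tX})|_{t=0}$. For an orthonormal basis $X_1,\ldots,X_d$, the operator $\Delta=\sum_aX_a^2$ is elliptic and commutes with every $X_a$. We write $\hat J_X=iX$ and $\hat J_a=iX_a$. Integrals over $g$ are taken with the invariant measure.

\subsection{Inference-probability of the data produced by the experiment}\label{GENb}

\begin{enumerate}[1.]
\item Repetitions of the experiment are logically independent. The inference-probability (i-prob) of the outcome $\omega$ has a density $P(\omega|g)$, all other conditions being fixed. The sum rule requires
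\begin{equation}
\int P(\omega|g)\,d\nu(\omega)=1\qquad\text{for every }g\in U .
\label{norm}
\end{equation}
\item $P(\omega|g)$ is positive, measurable in $\omega$ and smooth in $g$. Thus an outcome that is possible for one setting in $U$ is possible for all of them. For finitely many outcomes with smooth i-probs, positivity can always be arranged by shrinking $U$ and discarding impossible outcomes. For infinitely many outcomes it is an assumption.
\item Classical mechanics is represented by a real action $W(\omega,g)$, measurable in $\omega$ and smooth in $g\in U$. As usual, its derivative with respect to an initial coordinate is minus the initial momentum:
\begin{equation}
\ell_X=-XW,\qquad \ell_a=-X_aW .
\end{equation}
For rotations, $\ell$ is the angular momentum of the signal in the frame of the source. If the source fixes its magnitude, the HJE states that $|\ell|^2=\sum_a\ell_a^2$ is constant.
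\end{enumerate}
We call the pair $(P,W)$ a \emph{description} and write $\langle\,\cdot\,\rangle$ for averages over $\omega$. Nothing is assumed about $P$ or $W$ outside $U$.

Often the source has an axis of symmetry and fixes the component of $\ell$ along it. To express this in general, let $\mathfrak t\subset\mathfrak g$ be the Lie algebra of a maximal torus. We call the source \emph{sharp, with charge $y$}, if $y$ is a real linear form on $\mathfrak t$ and
\begin{equation}
HP=0,\qquad \ell_H=y(H)\qquad\text{for all }H\in\mathfrak t .
\label{sharp}
\end{equation}
The charge is arbitrary. Where stated, we also assume that the transverse components vanish on average, as they would for a symmetric classical source:
\begin{equation}
\langle\ell_X\rangle=0\quad\text{on }U\qquad\text{for all }X\perp\mathfrak t .
\tag{A}
\end{equation}

\subsection{Condition for reproducibility and robustness}

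Suppose that the frequencies in $N$ repetitions equal the i-probs at $g$. To leading order in $\epsilon\in\mathfrak g$, the evidence for the setting $ge^\epsilon$ against the setting $g$ is $-\frac N2\int(\epsilon P)^2P^{-1}d\nu$~\cite{DKM14}. Its magnitude is at most $N|\epsilon|^2I_F/2$, where
\begin{equation}
I_F(g)=\int\sum_a\frac{(X_aP)^2}{P}\,d\nu
\end{equation}
is the Fisher information. As in the derivation of the Schr\"odinger equation in Ref.~\cite{DKM14}, we add the average of the HJE with relative weight $4/\hbar^2$, where $\hbar>0$ is a constant to be fixed by experiment. Up to a factor and an additive constant, this gives
\begin{equation}
F(g)=\frac{\hbar^2}{4}I_F+\langle|\ell|^2\rangle=\int f_\omega\,d\nu,\qquad
f_\omega=\sum_a\left[\frac{\hbar^2}{4}\frac{(X_aP)^2}{P}+P\ell_a^2\right].
\label{F}
\end{equation}
We call a description \emph{robust} if it satisfies two conditions.
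\begin{enumerate}[(R1)]
\item It is an extremum of $\int_UF\,dg$ subject to Eq.~(\ref{norm}). Precisely, there is a continuous real Lagrange multiplier $\eta(g)$ such that, for each $\omega$, the integral $\int_U(f_\omega-\eta P)\,dg$ is stationary under compactly supported variations of $P(\omega|\cdot)$ and $W(\omega,\cdot)$.
\item $F(g)$ has a finite value $L^2$ that does not depend on $g\in U$.
\end{enumerate}
The smaller $L$ is, the more robust we call the description.

Condition (R2) is the constraint (C3) of Ref.~\cite{DKM14}, in the form used there for the Schr\"odinger equation. It holds in particular if $I_F$ and $\langle|\ell|^2\rangle$ are separately constant. There is one difference from that derivation. A general outcome cannot be shifted along with the setting, so we keep all derivatives with respect to the setting, as Ref.~\cite{DKM14} does for the SG experiment.

\subsection{Robust solution}\label{GENd}

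\paragraph{Step 1: the linear equation}
Put $\psi_\omega=\sqrt P\,e^{iW/\hbar}$. Since $W$ is a real function on $U$, this is only an abbreviation. We have
\begin{equation}
\hbar\hat J_X\psi_\omega=\Bigl(\ell_X+\frac{i\hbar}{2}X\ln P\Bigr)\psi_\omega,\qquad
f_\omega=\hbar^2\sum_a|X_a\psi_\omega|^2 .
\label{Jpsi}
\end{equation}
As $\psi_\omega$ has no zeros, variations of $P$ and $W$ produce all complex variations of $\psi_\omega$. Hence (R1) is equivalent to $-\hbar^2\Delta\psi_\omega=\eta\psi_\omega$, which implies
\begin{equation}
\frac{\hbar^2}{2}\Delta P=f_\omega-\eta P .
\end{equation}
Multiply by a test function $\varphi(g)\ge0$, integrate by parts in $g$, and then integrate over $\omega$. By Eq.~(\ref{norm}), the left side gives $\frac{\hbar^2}{2}\int\Delta\varphi\,dg=0$. Therefore $\eta=F$ almost everywhere. With (R2) and $\Lambda=L^2/\hbar^2$ we obtain
\begin{equation}
\Delta\psi_\omega=-\Lambda\psi_\omega,\qquad \int|\psi_\omega|^2d\nu=1\qquad\text{on }U .
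\label{lin}
\end{equation}
On a small patch the first equation has solutions for every real $\Lambda$. It is the second equation that restricts $\Lambda$.

\paragraph{Step 2: continuation to all settings}
In this step we use only Eq.~(\ref{lin}), and the $\psi_\omega$ are allowed to have zeros. Let $U'$ be an open set with compact closure in $U$. By the interior estimates for elliptic equations, each derivative of $\psi_\omega$ is bounded on compact subsets of $U'$ by a constant times $\|\psi_\omega\|_{L^2(U')}$. The square of this norm has the finite $\nu$-integral $\mathrm{vol}(U')$. By dominated convergence, $\Psi(g)=(\psi_\omega(g))_{\omega\in\Omega}$ is a smooth map from $U$ to the Hilbert space $L^2(\nu)$.

Any smooth Hilbert-space-valued solution of $\Delta\Phi=-\Lambda\Phi$ satisfies
\begin{equation}
\Bigl(\tfrac12\Delta+\Lambda\Bigr)\|\Phi\|^2=\sum_a\|X_a\Phi\|^2 .
\label{key}
\end{equation}
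Each $X_a\Phi$ is again a solution, because $X_a$ commutes with $\Delta$. Applying Eq.~(\ref{key}) $k$ times to $\|\Psi\|^2=1$ gives
\begin{equation}
\sum_{a_1,\ldots,a_k}\|X_{a_1}\cdots X_{a_k}\Psi\|^2=\Bigl(\tfrac12\Delta+\Lambda\Bigr)^k1=\Lambda^k .
\label{Nk}
\end{equation}
The case $k=1$ says that $F=\hbar^2\Lambda$. Thus, conversely, every description that satisfies Eq.~(\ref{lin}) is robust.

For $X=\sum_ax_aX_a$, Eq.~(\ref{Nk}) and the Cauchy-Schwarz inequality give
\begin{equation}
\|X^k\Psi\|\le\sum_{a_1,\ldots,a_k}|x_{a_1}\cdots x_{a_k}|\,\|X_{a_1}\cdots X_{a_k}\Psi\|\le|X|^k\Lambda^{k/2}.
\label{bound}
\end{equation}
Taylor's formula along $t\mapsto ge^{tX}$ now shows that, for small $X$,
\begin{equation}
\Psi(ge^X)=\sum_{k=0}^\infty\frac{(X^k\Psi)(g)}{k!} .
\label{taylor}
\end{equation}
By Eq.~(\ref{bound}), this power series in the $x_a$ converges absolutely for \emph{all} $X$.

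Choose $r>0$ such that the exponential map is a diffeomorphism on $|X|<r$. The series continues $\Psi$ analytically from a neighborhood of $g$ to the ball $\{ge^X:|X|<r\}$. The identities $\Delta\Psi=-\Lambda\Psi$ and $\|\Psi\|^2=1$ are analytic, so they persist. The argument can therefore be repeated at any point of the ball, with the same $r$. Hence $\Psi$ can be continued along every path in $G$. Since $G$ is simply connected, the monodromy theorem yields a single-valued solution on all of $G$.

The solutions of $\Delta\phi=-\Lambda\phi$ on $G$ form a finite-dimensional space. If $\phi_1,\ldots,\phi_s$ is a basis, then $\Psi=\sum_iv_i\phi_i$ with $v_i\in L^2(\nu)$. Evaluating on a countable dense subset of $U$ and using continuity, we find $\psi_\omega=\sum_iv_i(\omega)\phi_i$ on $U$ for almost all $\omega$.

\paragraph{Step 3: identification of the solutions}
For a unitary representation $\pi$, write $\pi(e^{tX})=e^{-itJ_X}$. The weights of $\pi$ are the joint eigenvalues of the $J_H$ with $H\in\mathfrak t$. Choose a set of positive roots $\alpha$, and put
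\begin{equation}
\rho=\tfrac12\sum_{\alpha>0}\alpha,\qquad c(\lambda)=|\lambda|^2+2(\lambda,\rho).
\end{equation}
We use three standard facts~\cite{HUMP72,KNAP02}.
\begin{enumerate}[(F1)]
\item The irreducible representations $V_\lambda$ are labeled by their highest weights $\lambda$. The weight $\lambda$ has multiplicity one in $V_\lambda$, and $\sum_aJ_a^2=c(\lambda)$ on $V_\lambda$.
\item Let $(\pi,V)$ be the direct sum of the finitely many $V_\lambda$ with $c(\lambda)=\Lambda$. The solutions of $\Delta\phi=-\Lambda\phi$ on $G$ are the functions $\tr(A\pi(g))$, where $A$ is block diagonal and is determined by $\phi$ (Peter-Weyl theorem).
\item If $\mu$ is a weight of $V_\lambda$, then $c(\mu)\le c(\lambda)$, with equality only for $\mu=\lambda$.
\end{enumerate}
By Step 2 and (F2), $V\neq0$ and $\psi_\omega=\tr(A_\omega\pi(g))$ with $A_\omega\ne0$, for almost all $\omega$. For a sharp source, Eqs.~(\ref{sharp}) and~(\ref{Jpsi}) give $\hbar\hat J_H\psi_\omega=y(H)\psi_\omega$, that is, $\hbar J_HA_\omega=y(H)A_\omega$. Hence $y/\hbar$ is a weight of $V$.

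Suppose that this weight has multiplicity one, with unit weight vector $\xi$. Then $A_\omega=|\xi\rangle\langle e_\omega|$, where $e_\omega$ lies in the irreducible summand containing $\xi$, and
\begin{equation}
\psi_\omega(g)=\langle e_\omega|\pi(g)\xi\rangle,\qquad
\langle\pi(g)\xi|E|\pi(g)\xi\rangle=1,\qquad
E=\int|e_\omega\rangle\langle e_\omega|\,d\nu .
\label{amp}
\end{equation}
Moreover, by Eqs.~(\ref{norm}) and~(\ref{Jpsi}),
\begin{equation}
\langle\ell_X\rangle=\hbar\,\langle\pi(g)\xi|E|\pi(g)J_X\xi\rangle .
\label{mean}
\end{equation}

Conversely, take any unit weight vector $\xi\in V_\lambda$, of weight $\mu$, and any nonzero vectors $e_\omega\in V_\lambda$ with $E=1$. The amplitudes in Eq.~(\ref{amp}) satisfy Eq.~(\ref{lin}). They define a robust description with charge $\hbar\mu$ on every simply connected patch on which they have no zeros. It satisfies (A), because $\langle\xi|J_X|\xi\rangle=0$ for $X\perp\mathfrak t$. For finitely many $e_\omega$, such patches cover a dense subset of $G$, since the amplitudes are nonzero analytic functions.

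\result{1}{If a description is robust on some patch, then $L^2=\hbar^2c(\lambda)$ for a highest weight $\lambda$, and $\psi_\omega=\tr(A_\omega\pi(g))$ for almost all $\omega$, with $\pi$ as in (F2). If the source is sharp, then $\lambda$ can be chosen such that $y/\hbar$ is a weight of $V_\lambda$. All these values of $L^2$ and $y$ occur.}

\subsection{Discussion}

The restriction to semisimple groups cannot simply be dropped. For a single angle, the i-probs $\cos^2\kappa\theta$ and $\sin^2\kappa\theta$ with $W=0$ are robust on a patch for every real $\kappa$. An argument with one angle, such as that of Ref.~\cite{DKM14}, therefore needs periodicity. With rotations about all three axes available, it does not.

One may object that analytic continuation makes Result~1 depend on exact constancy of $F$. It does not, as shown in \ref{APPB}.

\result{2}{Fix $\hbar$, a patch $U$, and numbers $L_{\max},\delta>0$. There is an $\varepsilon>0$, independent of the set of outcomes, with the following property. Suppose that a description with a sharp source satisfies (R1) and $|F-L^2|\le\varepsilon$ on $U$, for some $0\le L\le L_{\max}$. Then $|L^2-\hbar^2c(\lambda)|+|y-\hbar\mu|<\delta$ for some $\lambda$ and some weight $\mu$ of $V_\lambda$.}

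\section{The most robust experiments: Born's rule}\label{BORN}

\subsection{Lower bound}

Let the source be sharp, and choose the positive roots such that $(y,\alpha)\ge0$ for all of them. For a robust description, Result~1 and (F3) give
\begin{equation}
F\ge\hbar^2c(y/\hbar)=|y|^2+2\hbar(y,\rho).
\label{lower}
\end{equation}
We now show that the same bound holds almost everywhere for \emph{any} description that satisfies (A) and has a locally integrable $F$. The description need not be an extremum, and $y$ need not be a weight.

For each $\alpha>0$ choose orthonormal vectors $X_\alpha,Y_\alpha\perp\mathfrak t$ with $[H,X_\alpha]=\alpha(H)Y_\alpha$ and $[H,Y_\alpha]=-\alpha(H)X_\alpha$. Together with an orthonormal basis of $\mathfrak t$, they form an orthonormal basis of $\mathfrak g$. The commutator $H_\alpha=[X_\alpha,Y_\alpha]$ is the element of $\mathfrak t$ dual to $\alpha$, so that
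\begin{equation}
X_\alpha\ell_{Y_\alpha}-Y_\alpha\ell_{X_\alpha}=-H_\alpha W=(y,\alpha).
\label{curl}
\end{equation}
Put $\hat J^\pm_\alpha=\hat J_{X_\alpha}\pm i\hat J_{Y_\alpha}$. By Eq.~(\ref{Jpsi}),
\begin{equation}
\hbar^2|\hat J_\alpha^+\psi_\omega|^2=P\Bigl(\ell_{X_\alpha}-\frac\hbar2Y_\alpha\ln P\Bigr)^2+P\Bigl(\ell_{Y_\alpha}+\frac\hbar2X_\alpha\ln P\Bigr)^2 .
\label{square}
\end{equation}
Expanding the squares and using Eq.~(\ref{curl}), we find
\begin{equation}
f_\omega=\bigl[|y|^2+2\hbar(y,\rho)\bigr]P+\sum_{\alpha>0}\Bigl\{\hbar^2|\hat J^+_\alpha\psi_\omega|^2-\hbar\bigl[X_\alpha(P\ell_{Y_\alpha})-Y_\alpha(P\ell_{X_\alpha})\bigr]\Bigr\}.
\label{bog}
\end{equation}
Multiply by a test function $\varphi\ge0$, integrate by parts in $g$, and then integrate over $\omega$. The order of integration may be exchanged because $2P|\ell_a|\le P+f_\omega$. The last term drops out by (A). This proves Eq.~(\ref{lower}).

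\subsection{Robust solution}

Suppose that equality holds in Eq.~(\ref{lower}) throughout $U$. In the case just treated, Eq.~(\ref{bog}) implies $\hat J_\alpha^+\psi_\omega=0$ for all $\alpha>0$ and almost all $\omega$. For an orthonormal basis $H_i$ of $\mathfrak t$ we have
\begin{equation}
-\Delta=\sum_i\hat J_{H_i}^2+\sum_{\alpha>0}\bigl(\hat J^-_\alpha\hat J^+_\alpha+\hat J_{H_\alpha}\bigr).
\end{equation}
Hence Eq.~(\ref{lin}) holds with $\Lambda=c(y/\hbar)$. After discarding a null set of outcomes, the description is therefore robust in either case.

By Result~1, $y/\hbar$ is a weight of some $V_\lambda$ with $c(\lambda)=c(y/\hbar)$. By (F3), the only such $\lambda$ is $y/\hbar$ itself. By (F1) the multiplicity is one, so Eq.~(\ref{amp}) holds with $\xi$ the highest weight vector. The operator $E-1$ then has zero expectation in every state $\pi(g)\xi$. As recalled in \ref{APPA}, this forces $E=1$.

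\result{3}{Let the source be sharp. Robust descriptions, and descriptions with locally integrable $F$ that satisfy (A), obey the bound~(\ref{lower}). It can be attained throughout a patch if and only if $y/\hbar$ is the highest weight of an irreducible representation $\pi$. The descriptions that attain it have the form
\[
P(\omega|g)=|\langle e_\omega|\pi(g)\xi\rangle|^2,\qquad \int|e_\omega\rangle\langle e_\omega|\,d\nu=1,
\]
where $\xi$ is the unit highest weight vector. Every such family attains the bound on every simply connected patch that is free of zeros.}

\subsection{Discussion}

Result~3 is Born's rule for a general rank-one measurement. Any positive-operator-valued measure with finitely many outcomes is obtained from one of these by merging outcomes.

When the squares in Eq.~(\ref{square}) vanish, the Fisher term and the transverse classical term in $F$ are equal. Hence $I_F=4(y,\rho)/\hbar$. For the most robust descriptions, the Fisher information itself is therefore independent of the setting.

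Take $G=SU(n)$, and ask for the smallest $L>0$ among all sharp sources. The fundamental weights have positive inner products with each other, so the minimum of $c$ over nonzero highest weights is attained at a fundamental weight. For the $k$th one, $c$ is proportional to $k(n-k)$. The minimum thus belongs to the defining representation and its dual. Every weight of these two is a highest weight for some choice of positive roots, so Result~3 applies. Now $\pi(g)\xi$ runs through all unit vectors of $\mathbb C^n$, and we obtain Born's rule for all pure states in dimension $n$.

For two sources that are set independently, $G=G_1\times G_2$. Its irreducible representations are tensor products, and the vectors $e_\omega$ may be entangled.

\section{Stern-Gerlach experiment}\label{SG}

\subsection{Experiment}\label{SGa}

We take $G=SU(2)$, with $[X_1,X_2]=X_3$ and cyclic permutations, so that $e^{tX_a}$ is a rotation by the angle $t$. We assume the following.
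\begin{enumerate}[a.]
\item The source is symmetric about its third axis and fixes $\ell_3=y$, where $y$ is any real number.
\item The magnet is symmetric about the third laboratory axis. It records the component $x$ of the angular momentum along this axis, where $x$ is any real number. Thus, for small $s$,
\begin{equation}
P(x|e^{sX_3}g)=P(x|g),\qquad W(x,e^{sX_3}g)=W(x,g)-sx .
\label{magnet}
\end{equation}
\end{enumerate}
We denote the angle between the two axes by $\theta$. We first use only assumption (a), so that the apparatus is arbitrary.

\subsection{Robust solution for an arbitrary apparatus}

For $SU(2)$, each value $c=j(j+1)$ belongs to one irreducible representation $\pi_j$, with $2j=0,1,2,\ldots$. It has an orthonormal basis of weight vectors $\xi_{-j},\ldots,\xi_j$. With $J_\pm=J_1\pm iJ_2$,
\begin{equation}
J_+\xi_k=b_k\xi_{k+1},\qquad J_-\xi_{k+1}=b_k\xi_k,\qquad b_k=\sqrt{j(j+1)-k(k+1)} .
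\end{equation}
By Result~1, $L^2=\hbar^2j(j+1)$ and $y=\hbar m$ with $m\in\{-j,\ldots,j\}$, and Eq.~(\ref{amp}) holds with $\xi=\xi_m$. If $|m|=j$, Result~3 gives $E=1$. We now show that (A) gives $E=1$ for the other values of $m$ too.

Let $E(g)=\pi_j(g)^\dagger E\pi_j(g)$ and $E_{kl}=\langle\xi_k|E(g)|\xi_l\rangle$. Since $\hat J_aE(g)=[E(g),J_a]$, we have
\begin{equation}
\hat J_-E_{k,k+1}=b_k(E_{kk}-E_{k+1,k+1}),\qquad
\hat J_+E_{kk}=b_kE_{k,k+1}-b_{k-1}E_{k-1,k}.
\label{ladder}
\end{equation}
Equation~(\ref{amp}) gives $E_{mm}=1$. Condition (A) and Eq.~(\ref{mean}) give $E_{m,m+1}=0$.

Suppose that $E_{kk}=1$ and $E_{k,k+1}=0$ identically, for some $k<j$. The first relation in Eq.~(\ref{ladder}) yields $E_{k+1,k+1}=1$. If $k+1<j$, the second relation, with $k+1$ in place of $k$, yields $E_{k+1,k+2}=0$. By induction $E_{jj}=1$ on $U$, and by analyticity on $G$. It follows from \ref{APPA} that $E=1$. The converse was shown in Section~\ref{GENd}.

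\result{4}{A description with an axially symmetric source is robust and satisfies (A) if and only if, up to a null set of outcomes,
\[
\psi_\omega(g)=\langle e_\omega|\pi_j(g)\xi_m\rangle,\qquad\int|e_\omega\rangle\langle e_\omega|\,d\nu=1,
\]
for some spin $j$ and some $m\in\{-j,\ldots,j\}$. Then $L^2=\hbar^2j(j+1)$ and $y=\hbar m$. For $|m|=j$, condition (A) follows from robustness.}

\subsection{Robust solution for a magnet}

We now add assumption (b), at first without (A). Equation~(\ref{magnet}) gives $\psi_x(e^{sX_3}g)=e^{-isx/\hbar}\psi_x(g)$. The vectors $\pi_j(g)\xi_m$ span the representation space, so $\hbar J_3e_x=xe_x$. Since $e_x\neq0$, almost every outcome has the form $x=\hbar k$ with $k\in\{-j,\ldots,j\}$, and $e_x$ is a multiple of $\xi_k$. Therefore $E=\sum_kw_k|\xi_k\rangle\langle\xi_k|$ with $w_k\ge0$. The i-prob of the reading $\hbar k$ is $w_k\,d^j_{km}(\theta)^2$, where
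\begin{equation}
d^j_{km}(\theta)=\langle\xi_k|e^{-i\theta J_2}|\xi_m\rangle
\end{equation}
is Wigner's matrix.

For a magnet, (A) is a statement about the data. Write $g=e^{\phi X_3}e^{\theta X_2}e^{\chi X_3}$. As $d^j_{km}$ is real, $\partial W/\partial\theta=0$, so $\ell$ lies in the plane of the two axes. Its component transverse to the source axis is then $(x-y\cos\theta)/\sin\theta$. Hence (A) is equivalent to the classical rule $\langle x\rangle=y\cos\theta$. By Result~4 it implies $w_k=1$.

\result{5}{In a robust SG experiment, $y=\hbar m$, and the readings lie in $\{-\hbar j,\ldots,\hbar j\}$ with probability one. If $\langle x\rangle=y\cos\theta$ on the patch, or if $|m|=j$, then
\[
P(x=\hbar k\,|\,\theta)=d^j_{km}(\theta)^2,\qquad k=-j,\ldots,j .
\]}

\subsection{Discussion}

The Fisher information of this solution is $4\|J_2\xi_m\|^2=2[j(j+1)-m^2]$, independent of $\theta$. The most robust nontrivial case is $j=1/2$. It has two outcomes, $I_F=1$, and the i-probs $(1\pm\cos\theta)/2$ found in Ref.~\cite{DKM14}. Here the number two is derived.

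The condition on the average cannot be dropped in general. For $j=3$ and $m=2$,
\begin{equation}
\sum_kk^2d^j_{km}(\theta)^2=m^2\cos^2\theta+\tfrac12[j(j+1)-m^2]\sin^2\theta=4 .
\end{equation}
Hence the weights $w_k=1+\delta(k^2-4)$, with $|\delta|<1/5$, give normalized i-probs. They define a robust description that differs from Result~5 when $\delta\ne0$. Robustness alone fixes the possible readings, and the classical average removes the remaining freedom in their weights.

\section{Einstein-Podolsky-Rosen-Bohm thought experiment}\label{EPRB}

\subsection{Experiment}

A source emits two signals whose angular momenta add up to zero. Magnet $i=1,2$ records the real component $x_i$ of the angular momentum of signal $i$ along its axis. The setting $g$ is the orientation of magnet 2 relative to magnet 1, and $\theta$ is the angle between their axes. We assume the following.
\begin{enumerate}[a.]
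\item $P(x_1,x_2|g)$ depends on $g$ only through $\theta$. The components of the angular momentum of signal 1 along the two axes are $x_1$ and $-x_2$. Thus, for small $s$ and $t$,
\begin{equation}
W(x_1,x_2,e^{sX_3}ge^{tX_3})=W(x_1,x_2,g)-sx_1+tx_2 .
\label{eprW}
\end{equation}
\item The distribution of the readings of each magnet by itself does not depend on $\theta$.
\item Given $x_2$, the average of $x_1$ has its classical value $-x_2\cos\theta$.
\end{enumerate}
The readings are not assumed to be discrete or equally likely.

\subsection{Robust solution}

By Result~1, $\psi_{x_1x_2}$ is a linear combination of the matrix elements $\langle\xi_k|\pi_j(g)|\xi_l\rangle$ for one value of $j$. Under $g\to e^{sX_3}ge^{tX_3}$, such an element is multiplied by $e^{-isk-itl}$. By (a), only the element with $x_1=\hbar k$ and $x_2=-\hbar l$ can occur. Both readings are therefore quantized.

Let $p_l$ be the i-prob of $x_2=-\hbar l$, which is constant by (b). If $p_l>0$, dividing the amplitudes with this value of $x_2$ by $\sqrt{p_l}$ gives a solution of Eq.~(\ref{lin}). This is a robust SG description with $y=\hbar l$. By (c) and Result~5, the joint i-prob is $p_l\,d^j_{kl}(\theta)^2$.

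With $u=\cos^2(\theta/2)$, the i-prob of $x_1=\hbar j$ is then
\begin{equation}
\sum_lp_l\,d^j_{jl}(\theta)^2=\sum_lp_l\binom{2j}{j+l}u^{j+l}(1-u)^{j-l}.
\end{equation}
By (b), this is constant on an interval. The polynomials multiplying the $p_l$ are linearly independent and sum to one. Hence all $p_l$ are equal.

\result{6}{A robust EPRB experiment that satisfies (a)--(c) has, for some spin $j$,
\[
P(x_1=\hbar m_1,\,x_2=\hbar m_2\,|\,\theta)=\frac{d^j_{m_1,-m_2}(\theta)^2}{2j+1},\qquad
\langle x_1x_2\rangle=-\frac{\hbar^2j(j+1)}{3}\cos\theta .
\]}

\subsection{Discussion}

These are the probabilities for two spins $j$ in the singlet state. Their Fisher information has the constant value $4j(j+1)/3$. For $j=1/2$, assumption (c) is not needed, because $|l|=j$. In that case we recover the correlation of Ref.~\cite{DKM14}, without assuming two-valued or unbiased readings.

\section{Particle in a magnetic field: Landau levels}\label{LAND}

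\subsection{Experiment}

So far the group of settings was compact. We now give an example in which it is not. A source at position $\mathbf r$ in a connected open set $U\subset\mathbb R^2$ emits particles of mass $M$ and charge $q$. They move in a uniform perpendicular field $B$, with $qB\ne0$ and smooth vector potential $\mathbf A$. The apparatus is arbitrary, and $P(\omega|\mathbf r)$ and $W(\omega,\mathbf r)$ are as in Section~\ref{GENb}. The initial momentum is $\mathbf p=-\nabla W$. The analog of Eq.~(\ref{F}) is
\begin{equation}
F(\mathbf r)=\frac{\hbar^2}{8M}I_F+\Bigl\langle\frac{(\mathbf p-q\mathbf A)^2}{2M}\Bigr\rangle .
\end{equation}
We impose (R1) and (R2), and denote the constant value of $F$ by $\mathcal E\ge0$.

\subsection{Robust solution}

Put $\Pi_k=i\hbar\partial_k-qA_k$. Then $F=\frac1{2M}\sum_k\int|\Pi_k\psi_\omega|^2d\nu$. Step~1 and the smoothness argument of Step~2 carry over and give
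\begin{equation}
\frac{\Pi_1^2+\Pi_2^2}{2M}\Psi=\mathcal E\Psi,\qquad\|\Psi\|=1 .
\end{equation}
Define the differential operators $b=(\Pi_1\pm i\Pi_2)/\sqrt{2\hbar|qB|}$ and $b^\dagger=(\Pi_1\mp i\Pi_2)/\sqrt{2\hbar|qB|}$, with the sign chosen such that $[b,b^\dagger]=1$. Then $b^\dagger b\Psi=n\Psi$, where the real number $n\ge-1/2$ is defined by $\mathcal E=\hbar|qB|(n+\frac12)/M$.

We say that $\Phi$ has level $n'$ if $b^\dagger b\Phi=n'\Phi$. Then $b\Phi$ and $b^\dagger\Phi$ have levels $n'-1$ and $n'+1$. The product rule gives $\hbar^2\nabla^2\|\Phi\|^2=2\sum_k\|\Pi_k\Phi\|^2-2\,\mathrm{Re}\sum_k\langle\Phi|\Pi_k^2\Phi\rangle$. With $D=\hbar\nabla^2/(2|qB|)$, it follows that
\begin{equation}
(D+2n+1+2s)\|\Phi\|^2=\|b\Phi\|^2+\|b^\dagger\Phi\|^2+2(n+s-n')\|\Phi\|^2 .
\label{landkey}
\end{equation}

Apply the operators on the left to $\|\Psi\|^2=1$, successively for $s=0,1,\ldots,k-1$. The result is the number $\prod_{s=0}^{k-1}(2n+1+2s)$. On the other hand, we can expand each step by Eq.~(\ref{landkey}). After $s$ steps all levels satisfy $n'\le n+s$, so every term of the expansion is non-negative.

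Fix an integer $r\geq1$ and let $k>r$. Keep only the term in which $b$ is applied in the first $r$ steps and the last term of Eq.~(\ref{landkey}) is chosen thereafter. This gives
\begin{equation}
\|b^r\Psi\|^2\le\prod_{s=0}^{r-1}(2s+2n+1)\;\prod_{s=r}^{k-1}\frac{2s+2n+1}{2s+2r}.
\end{equation}
If $r>n+1/2$, the last product tends to zero as $k\to\infty$, because the harmonic series diverges. Hence $b^r\Psi=0$.

Let $r\ge1$ now be the least integer for which $b^r\Psi$ vanishes identically. Then $b^{r-1}\Psi$ is nonzero and has level $n-r+1$, but it is annihilated by $b$. Therefore $n=r-1$.

Each such $n$ occurs. The standard symmetric-gauge orthonormal basis of the $n$th Landau level has a constant sum of squared moduli. Its zeros lie at the origin and on circles, of which only finitely many meet any bounded set. On a disk that avoids them, the rescaled basis functions define a robust description.

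\result{7}{A robust description of a charged particle in a uniform magnetic field exists on some patch if and only if
\[
\mathcal E=\frac{\hbar|qB|}{M}\Bigl(n+\frac12\Bigr),\qquad n=0,1,2,\ldots .
\]}

\subsection{Discussion}

No condition at infinity was used in deriving the allowed energies, and the patch may be much smaller than a cyclotron orbit.

This is the main difference from earlier treatments of quantization in terms of a density and an action. Derivations of the Schr\"odinger equation from the Fisher information~\cite{FRIE89,REGI98,DKM14} leave open the circulation around the zeros of the density, which is Wallstrom's objection~\cite{WALL94}. Schmelzer proposed a regularity postulate at these zeros~\cite{SCHM11}, and Khesin and Modin have recently analyzed the problem geometrically~\cite{KHES26}. Our argument takes place on a patch that contains no zeros at all. What replaces the missing information is Eq.~(\ref{norm}), imposed for a continuum of settings.

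Several other results are close in aim. Ref.~\cite{SOC19} recovers the description of spin one from a different principle, the separation of conditions, for a given number of outcomes. Yang obtains the two outcomes for the electron spin from another information principle~\cite{YANG24}. Aloy et al.\ study how probabilities can depend on a rotation angle when a bound on the spin is assumed~\cite{ALOY23}. Lax characterizes Born's rule for projective measurements by a condition on the Fisher metric, with projective Hilbert space taken as given~\cite{LAX26}. In Results~3--6, the number of outcomes, the bound on the spin and the Hilbert space are not inputs.

\subsection{Historical note}\label{HIST}

Pauli regarded single-valuedness as lacking an a priori justification. He replaced it by the demand that the angular momentum operators preserve the admissible solutions~\cite{PAUL39}. Equation~(\ref{Nk}) shows that, in a robust experiment, the sum rule already bounds every repeated application of these operators.

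In geometric language, Eq.~(\ref{lin}) describes a harmonic map of constant energy density into a sphere. Wallach proved an extension theorem for locally defined minimal immersions~\cite{WALL70}. Bryant showed that a harmonic map of constant energy density from a connected open subset of $S^n$, $n\ge2$, into a finite-dimensional sphere is given by harmonic polynomials of a fixed degree~\cite{BRYA85,BRYA94}. Since $SU(2)=S^3$, his theorem contains Step~2 for rotations and finitely many outcomes. The idea of computing the norms of successive derivatives from the constant norm is also his. Step~2 extends the conclusion to all compact simply connected groups and to infinitely many outcomes.

Equation~(\ref{bog}) is an identity of Bochner-Kodaira type, and the rigidity in Result~3 goes back to Calabi~\cite{CALA53}. The maps $g\mapsto\pi_j(g)\xi_m$ of Result~4 form the Veronese sequence, known from the classification of minimal two-spheres of constant curvature in projective space~\cite{BAND87,BOLT88,NAGA14}. The freedom in the example with $j=3$ is of the kind studied by do Carmo and Wallach~\cite{DOCA71}. To our knowledge, these methods have not previously been used to derive the outcomes and probabilities of robust experiments.

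\section{Conclusion}\label{CONC}

Robustness determines more than the dependence of the probabilities on the setting. In the experiments considered here it also determines which charges a source can have and which readings a magnet can give. Integer and half-integer spin, space quantization, Born's rule for general measurements, the singlet statistics of every spin and the Landau levels all follow from conditions on an arbitrarily small range of settings.

The limits of the derivation are as follows.
\begin{enumerate}[1.]
\item The group of settings, the classical HJE and the weight $4/\hbar^2$ are inputs. Ref.~\cite{DKM14} needs the last two for the Schr\"odinger equation but not for its two-outcome experiments. The example~(\ref{three}) shows that some further input is unavoidable beyond two outcomes.
\item We have proved the completeness relation $E=1$ for the most robust descriptions of every group, and, under (A), for all robust descriptions of rotations with a sharp source. For the remaining extrema we have only Results~1 and~2.
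\item Result~2 gives no explicit rate.
\item We have not derived the quantization condition for a particle in an arbitrary potential, where there is no symmetry to make $F$ independent of the setting.
\end{enumerate}

\appendix
\section{Operators are determined by coherent-state expectations}\label{APPA}

This fact is standard~\cite{PERE86}, and we include the proof for completeness. Let $\xi$ be the highest weight vector of an irreducible representation $\pi$. Let $\mathcal N$ be the space of operators $C$ with $\langle\pi(g)\xi|C|\pi(g)\xi\rangle=0$ for all $g\in G$. It is invariant under conjugation by $\pi(g)$, and hence under commutation with the lowering operators.

We claim that $\langle\xi|CZ_1\cdots Z_k|\xi\rangle=0$ for all $C\in\mathcal N$ and all lowering operators $Z_i$. This holds for $k=0$. Since $\langle\xi|Z_1=0$, we have
\begin{equation}
\langle\xi|CZ_1\cdots Z_k|\xi\rangle=\langle\xi|[C,Z_1]Z_2\cdots Z_k|\xi\rangle ,
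\end{equation}
and the claim follows by induction. The vectors $Z_1\cdots Z_k\xi$ span the representation space, so $\langle\xi|C=0$. Applying this to $\pi(g)^\dagger C\pi(g)$ gives $\langle\pi(g)\xi|C=0$ for all $g$. By irreducibility, $C=0$.

\section{Nearly robust descriptions}\label{APPB}

Suppose that Result~2 is false. Then there is a sequence of descriptions on $U$ that satisfy (R1), have $\sup_U|F_n-L_n^2|\to0$ with $L_n\le L_{\max}$, and violate the conclusion for a fixed $\delta$. Their sets of outcomes may differ. As $|y_n|^2\le F_n$, we may pass to a subsequence with $L_n\to L$ and $y_n\to y$.

Define the positive semidefinite kernels
\begin{equation}
K_n(g,h)=\int\overline{\psi_{n,\omega}(g)}\,\psi_{n,\omega}(h)\,d\nu_n,\qquad K_n(g,g)=1 .
\end{equation}
By Eq.~(\ref{Jpsi}) and Minkowski's inequality, $\|\Psi_n(ge^X)-\Psi_n(g)\|\le|X|\sup_U\sqrt{F_n}/\hbar$ whenever the segment $ge^{tX}$, $0\le t\le1$, lies in $U$. The $K_n$ are thus bounded and equicontinuous. A subsequence converges locally uniformly to a continuous positive semidefinite kernel $K$ with $K(g,g)=1$.

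Step~1 of Section~\ref{GENd} gave $\eta_n=F_n$ almost everywhere without using (R2). Hence, as distributions in $h$,
\begin{equation}
-\hbar^2\Delta K_n=F_nK_n,\qquad\hbar\hat J_HK_n=y_n(H)K_n .
\end{equation}
In the limit, $K$ satisfies these equations with $L^2$ and $y$ in place of $F_n$ and $y_n$.

Write $K(g,h)=\langle\Psi(g)|\Psi(h)\rangle$, where $\Psi$ is a continuous map into a separable Hilbert space in which its values span a dense subspace. The components of $\Psi$ in an orthonormal basis satisfy the same two equations as distributions, and they are smooth by ellipticity. They therefore obey Eq.~(\ref{lin}), with $\nu$ the counting measure. Step~2 allows zeros, and Step~3 applies to any nonzero component. It follows that $L^2=\hbar^2c(\lambda)$ and $y=\hbar\mu$ for some weight $\mu$ of some $V_\lambda$. This contradicts the choice of the sequence for large $n$.

\begin{thebibliography}{99}
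\bibitem{MADE27} E. Madelung, Z. Phys. 40 (1927) 322.
\bibitem{TAKA52} T. Takabayasi, Prog. Theor. Phys. 8 (1952) 143.
\bibitem{WALL94} T.C. Wallstrom, Phys. Rev. A 49 (1994) 1613.
\bibitem{DKM14} H. De Raedt, M.I. Katsnelson, K. Michielsen, Quantum theory as the most robust description of reproducible experiments, Ann. Phys. 347 (2014) 45; arXiv:1303.4574.
\bibitem{COX61} R.T. Cox, The Algebra of Probable Inference, Johns Hopkins University Press, 1961.
\bibitem{JAYN03} E.T. Jaynes, Probability Theory: The Logic of Science, Cambridge University Press, 2003.
\bibitem{PAULI15} H. De Raedt, M.I. Katsnelson, H.C. Donker, K. Michielsen, Quantum theory as a description of robust experiments: derivation of the Pauli equation, arXiv:1504.04944.
\bibitem{KG16} H.C. Donker, M.I. Katsnelson, H. De Raedt, K. Michielsen, Logical inference approach to relativistic quantum mechanics: derivation of the Klein-Gordon equation, arXiv:1604.07265.
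\bibitem{REV16} H. De Raedt, M.I. Katsnelson, K. Michielsen, Quantum theory as plausible reasoning applied to data obtained by robust experiments, arXiv:1603.02407.
\bibitem{WALL70} N.R. Wallach, Extension of locally defined minimal immersions into spheres, Arch. Math. 21 (1970) 210.
\bibitem{BRYA85} R.L. Bryant, Minimal surfaces of constant curvature in $S^n$, Trans. Amer. Math. Soc. 290 (1985) 259.
\bibitem{BRYA94} R.L. Bryant, On extremals with prescribed Lagrangian densities, arXiv:dg-ga/9406001.
\bibitem{HUMP72} J.E. Humphreys, Introduction to Lie Algebras and Representation Theory, Springer, 1972, Sections 13.4 and 20--22.
\bibitem{KNAP02} A.W. Knapp, Lie Groups Beyond an Introduction, 2nd ed., Birkh\"auser, 2002, Chapters IV and V.
\bibitem{FRIE89} B.R. Frieden, Am. J. Phys. 57 (1989) 1004.
\bibitem{REGI98} M. Reginatto, Phys. Rev. A 58 (1998) 1775.
\bibitem{SCHM11} I. Schmelzer, An answer to the Wallstrom objection against Nelsonian stochastics, arXiv:1101.5774.
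\bibitem{KHES26} B. Khesin, K. Modin, Madelung hydrodynamics and Poisson geometry of wave functions, arXiv:2607.01024.
\bibitem{SOC19} H. De Raedt, M.I. Katsnelson, D. Willsch, K. Michielsen, Separation of conditions as a prerequisite for quantum theory, arXiv:1805.08583.
\bibitem{YANG24} J.M. Yang, Spin theory based on the extended least action principle and information metrics, arXiv:2404.13783.
\bibitem{ALOY23} A. Aloy, T.D. Galley, C.L. Jones, S.L. Ludescher, M.P. M\"uller, Spin-bounded correlations: rotation boxes within and beyond quantum theory, arXiv:2312.09278.
\bibitem{LAX26} A. Lax, The Born rule for projective measurements from metric non-expansion and calibration, arXiv:2604.27339.
\bibitem{PAUL39} W. Pauli, Helv. Phys. Acta 12 (1939) 147.
\bibitem{CALA53} E. Calabi, Isometric imbedding of complex manifolds, Ann. of Math. 58 (1953) 1.
\bibitem{BAND87} S. Bando, Y. Ohnita, J. Math. Soc. Japan 39 (1987) 477.
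\bibitem{BOLT88} J. Bolton, G.R. Jensen, M. Rigoli, L.M. Woodward, Math. Ann. 279 (1988) 599.
\bibitem{NAGA14} Y. Nagatomo, Harmonic maps into Grassmannian manifolds, arXiv:1408.1504.
\bibitem{DOCA71} M.P. do Carmo, N.R. Wallach, Minimal immersions of spheres into spheres, Ann. of Math. 93 (1971) 43.
\bibitem{PERE86} A. Perelomov, Generalized Coherent States and Their Applications, Springer, 1986.
\end{thebibliography}

\end{document}
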